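# Short proofs of the Ray–Knight theorem for ∇φ interface models and of the scaling limit of squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deuschel and Rodriguez proved two theorems on the square of a gradient Gibbs field with uniformly convex potential. One is a Ray–Knight identity in dimensions $d\ge3$. The other states that in dimension $3$ the renormalized square converges, with its generating functionals, to the Wick square of a Gaussian free field. We give short proofs of both. For the scaling limit, we view the square as a quadratic form and approximate the underlying operator by operators of finite rank. One Hilbert–Schmidt bound controls the error, and the lattice field is never smoothed. For the identity, we write the intensity measure as the Palm measure of a stationary process, which replaces the potential theory.

## 1 Introduction

The theorems of Ray [18] and Knight [15] express Brownian local times through squares of Gaussian processes. The second of them was extended to symmetric Markov processes in [9] and to random interlacements in [20], and the scaling limit of the latter identity was found in [21]. All these results concern Gaussian fields. Deuschel and Rodriguez [7] obtained counterparts for convex gradient models, and the purpose of this article is to prove their two main theorems more simply.

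Let $d\geq 3$, and let $U\in C^{2,\alpha}(\mathbb R)$ be even, with $0<c_1\le U''\le c_2<\infty$. The Hamiltonian of the model is
$$
H(\varphi)=\frac12\sum_{|x-y|=1}U(\varphi_x-\varphi_y).
$$
Let $\mu_{n,\varepsilon}$ be the law of the field on the torus $(\mathbb Z/2^n\mathbb Z)^d$ with density proportional to $\exp\{-H(\varphi)-\frac\varepsilon2\sum_x\varphi_x^2\}$. As in [7], we study the Gibbs measure
$$
\mu=\lim_{\varepsilon\downarrow0}\lim_{n\to\infty}\mu_{n,\varepsilon}\tag{1.1}
$$
on $\mathbb R^{\mathbb Z^d}$, the weak limits being taken along subsequences if necessary. It is invariant under $\varphi\mapsto-\varphi$.

The first result, [7, Theorem 4.3], is Theorem 4.1 below. For $u>0$ and finitely supported $V$ with small positive part, it states that
$$
\mathbb E_u^V\otimes E_\mu\Big[e^{\langle V,\,\mathcal L+\frac12\varphi^2\rangle}\Big]=E_\mu\Big[e^{\frac12\langle V,(\varphi+\sqrt{2u})^2\rangle}\Big].\tag{1.2}
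$$
Here $\mathcal L$ is the occupation field of a Poisson cloud of bi-infinite walks, each moving in an environment driven by a Langevin dynamics.

The second result, [7, Theorem 5.1], is Theorem 5.1 below. Write ${:}F{:}=F-E[F]$. For $d=3$ and $\varphi_N(z)=N^{1/2}\varphi_{\lfloor Nz\rfloor}$, it states that
$$
(\varphi_N,\,{:}\varphi_N^2{:})\ \text{ converges in law to }\ (\Psi,\,{:}\Psi^2{:}),\tag{1.3}
$$
where $\Psi$ is a Gaussian free field on $\mathbb R^3$. It also gives the limit of the joint generating functional.

The proof of (1.3) in [7], the only one we know of, compares $\varphi_N$ with a mollified field. This requires pointwise estimates on several mollified Green's functions, cancellations between them, and a functional limit theorem for the mollified field. The generating functional is then found from a discrete Gaussian model, using heat kernel bounds in a potential.

We avoid these steps by considering all centered quadratic forms $Q_N(A)={:}\langle\varphi_N,A\varphi_N\rangle{:}$ at once, where $A$ is a bounded self-adjoint operator on $L^2$ of a cube. We show that there is a fixed Hilbert–Schmidt operator $K$ such that
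$$
\limsup_{N}\|Q_N(A)\|_{L^2(\mu)}\le 4\|AK\|_{\rm HS}.\tag{1.4}
$$
The right-hand side tends to $0$ as soon as $A\to0$ *strongly*. Multiplication by a test function is a strong limit of finite-rank operators. For such operators, $Q_N$ is a polynomial in finitely many linear statistics, whose limit is given by the theorem of Naddaf and Spencer [17]. The generating functional is computed directly in the continuum.

The proof of (1.2) in [7] builds the intensity measure of the cloud from capacities, a switching identity, a sweeping identity and a patching argument, and then performs a resolvent calculation. We define the measure by one formula, as a Palm measure. Its Laplace functional then follows from the fundamental theorem of calculus.

Several ideas are borrowed. From [7] we take the plan of reducing (1.3) to [17] by an $L^2$-approximation, the double use of the Brascamp–Lieb inequality, and the expression of log-Laplace transforms as integrals of tilted variances. Lemma 2.2 is an inequality of Hanson–Wright type, and more general ones are due to Adamczak [1]. Approximation by finite-rank forms is classical in non-central limit theorems, cf. [8]. The Palm construction is due to Fitzsimmons [10]. Dereich and Döring [5] applied it to ordinary random interlacements; see also Rosen [19, Section 9].

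No result proved in [7] is used. As in [7], we quote the Brascamp–Lieb inequality (2.1), the Green's function asymptotics (2.2), the Helffer–Sjöstrand representation (3.2) with its underlying process, and the Naddaf–Spencer theorem (5.2). We also quote Nash's bound (3.3) and textbook facts.

Section 2 contains the estimate on quadratic forms. Section 3 constructs the intensity measure, and Section 4 proves (1.2). The scaling limit is stated in Section 5 and proved in Sections 6 and 7, using no result from Sections 3 and 4. Constants $c$ are positive, may change from line to line, and depend only on $d$ and $U$ unless indicated.

## 2 Preliminaries and quadratic tilts

We use the Brascamp–Lieb inequality [4, Theorem 4.1] in the following form. If a probability measure on $\mathbb R^n$ has density $e^{-\Phi}$, with $\Phi\in C^2$ and $D^2\Phi\ge \delta\,\mathrm{Id}$ for some $\delta>0$, then every square-integrable $F\in C^1$ satisfies
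$$
\operatorname{var}(F)\le\delta^{-1}E\big[|\nabla F|^2\big].\tag{2.1}
$$
Let $\Delta f(x)=\sum_{|y-x|=1}(f(y)-f(x))$, and let $g=(-\Delta)^{-1}$ be the Green's function of $\mathbb Z^d$. By [16, Theorem 1.5.4],
$$
g(x,y)\le c(1+|x-y|)^{2-d},\qquad\text{and for $d=3$,}\quad g(x,y)\sim\frac1{4\pi|x-y|}\ \text{ as }|x-y|\to\infty.\tag{2.2}
$$

Below, $\mathcal H$ is a real separable Hilbert space, and $f\otimes f'$ is the operator $\langle f',\cdot\rangle f$. The operator and Hilbert–Schmidt norms are denoted by $\|\cdot\|$ and $\|\cdot\|_{\rm HS}$. The letters $A,A_m$ stand for bounded self-adjoint operators on $\mathcal H$.

**Lemma 2.1.** *Let $M$ be a bounded operator from a Hilbert space into $\mathcal H$ such that $K=MM^*$ is Hilbert–Schmidt. Then $\|M^*AM\|\le\|A\|\,\|K\|$ and*
$$
\|M^*AM\|_{\rm HS}^2=\operatorname{tr}(AKAK)\le\|AK\|_{\rm HS}^2.\tag{2.3}
$$
*Moreover,*
$$
A_m\to A\text{ strongly}\quad\Longrightarrow\quad\|(A_m-A)K\|_{\rm HS}\to0.\tag{2.4}
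$$

*Proof.* The first claim holds because $\|M\|^2=\|K\|$. Let $(v_i)$ be an orthonormal basis with $Kv_i=\gamma_iv_i$. By the singular value decomposition of $M$, both sides of the equality in (2.3) are $\sum_{i,j}\gamma_i\gamma_j\langle v_i,Av_j\rangle^2$. Since $2\gamma_i\gamma_j\le\gamma_i^2+\gamma_j^2$, this is at most
$$
\sum_j\gamma_j^2\|Av_j\|^2=\|AK\|_{\rm HS}^2.
$$
Strongly convergent sequences are bounded, so dominated convergence in the last sum gives (2.4). ∎

**Lemma 2.2** ($d\ge3$). *Let $\Lambda\subset\mathbb Z^d$ be finite and let $j_x\in\mathcal H$ for $x\in\Lambda$. Put*
$$
Y=\sum_{x\in\Lambda}\varphi_x\,j_x,\qquad K=c_1^{-1}\sum_{x,y\in\Lambda}g(x,y)\,j_x\otimes j_y.
$$
*Then, for all $f\in\mathcal H$ and all $A$,*
$$
\log E_\mu\big[e^{\langle Y,f\rangle}\big]\le\tfrac12\langle f,Kf\rangle,\tag{2.5}
$$
$$
\log E_\mu\big[e^{:\langle Y,AY\rangle:}\big]\le8\|AK\|_{\rm HS}^2\qquad\text{if }\ \|A\|\,\|K\|<\tfrac14,\tag{2.6}
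$$
$$
\operatorname{var}_\mu\big(\langle Y,AY\rangle\big)\le16\|AK\|_{\rm HS}^2.\tag{2.7}
$$

*Proof.* We first work under $\mu_{n,\varepsilon}$. Let $S=(\varepsilon-c_1\Delta)^{-1}$ on the torus, and write $\varphi=S^{1/2}\psi$. Since $U''\ge c_1$, the vector $\psi$ has an even density $e^{-\Phi}$ with $D^2\Phi\ge\mathrm{Id}$. Moreover $Y=M\psi$ for a linear map $M$ with
$$
MM^*=K':=\sum_{x,y\in\Lambda}S(x,y)\,j_x\otimes j_y.
$$
For the two functions $F$ considered below, Taylor's formula gives
$$
\log E\big[e^{:F:}\big]=\int_0^1(1-t)\operatorname{var}_t(F)\,dt,
$$
where the index $t$ refers to the law of $\psi$ tilted by $e^{tF}$.

If $F=\langle M^*f,\psi\rangle$, the tilt does not change the Hessian. Hence $\operatorname{var}_t(F)\le\langle f,K'f\rangle$ by (2.1).

Now let $F=\langle\psi,B\psi\rangle$ with $B=M^*AM$, and assume $\|A\|\,\|K'\|<\frac14$. The tilted Hessian is at least $\mathrm{Id}-2tB\ge\frac12\mathrm{Id}$. The tilted law is even, so $B\psi$ is centered. Two applications of (2.1), followed by (2.3), give
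$$
\operatorname{var}_t(F)\le8E_t\big[|B\psi|^2\big]=8\sum_x\operatorname{var}_t\big((B\psi)_x\big)\le16\|B\|_{\rm HS}^2\le16\|AK'\|_{\rm HS}^2.
$$
This proves (2.5) and (2.6) for $\mu_{n,\varepsilon}$, with $K'$ in place of $K$.

The matrix $S$ is the periodization of the kernel of $(\varepsilon-c_1\Delta)^{-1}$ on $\mathbb Z^d$. That kernel is summable and increases to $c_1^{-1}g$ as $\varepsilon\downarrow0$. Hence $K'\to K$ in the limit (1.1). The bound on linear functionals makes $\langle Y,AY\rangle$ uniformly integrable along this limit, so its mean converges. Fatou's lemma now yields (2.5) and (2.6) under $\mu$.

Finally, apply (2.6) to $\pm tA$ with $t$ small. Since $\cosh s\ge1+s^2/2$,
$$
1+\tfrac{t^2}2\operatorname{var}_\mu\big(\langle Y,AY\rangle\big)\le\exp\big\{8t^2\|AK\|_{\rm HS}^2\big\}.
$$
Letting $t\to0$ gives (2.7). ∎

## 3 The stationary process and the intensity measure

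In this section and the next, $h,V:\mathbb Z^d\to\mathbb R$ have finite support and
$$
\|V_+\|_\infty\,r^2<\lambda_0,\qquad r=1\vee\operatorname{diam}(\operatorname{supp}V_+),\tag{3.1}
$$
where $\lambda_0=\lambda_0(d,c_1)>0$ is small. This is the condition of [7], with a single site counted as having diameter $1$. That convention is needed for the right-hand side of (1.2) to be finite.

Apply Lemma 2.2 with $\Lambda=\operatorname{supp}V_+$, $\mathcal H=\ell^2(\Lambda)$ and $j_x=1_{\{x\}}$. Summing (2.2) over a row gives $\|K\|\le cr^2$, so $e^{\langle V_+,\varphi^2\rangle}$ is integrable by (2.6). By (2.5) and Cauchy–Schwarz, we can therefore define the probability measure
$$
d\mu_{h,V}=Z_{h,V}^{-1}\,e^{\langle h,\varphi\rangle+\frac12\langle V,\varphi^2\rangle}\,d\mu .
$$

Consider the Langevin dynamics
$$
d\varphi_t(x)=\Big\{-\sum_{|y-x|=1}U'\big(\varphi_t(x)-\varphi_t(y)\big)+V(x)\varphi_t(x)+h(x)\Big\}dt+\sqrt2\,dw_t(x),
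$$
where the $w(x)$ are independent Brownian motions. Given $(\varphi_t)$, let $X$ be the walk that jumps from $x$ to $y$ at time $t$ with rate $a(x,y;\varphi_t)$, where
$$
a(x,y;\varphi)=U''(\varphi_x-\varphi_y)1_{\{|x-y|=1\}}.
$$
The pair $\overline X_t=(X_t,\varphi_t)$ is a strong Markov process. It is reversible for the product $\rho=\rho_{h,V}$ of counting measure and $\mu_{h,V}$. We write $P_z$ for its law started at $z=(x,\varphi)$, and $E_\rho=\int\rho(dz)E_z$.

We quote two standard facts about this process. The first is the Helffer–Sjöstrand representation; see [12], [6, Proposition 2.2 and Remark 2.3] and [11]. In the form in which it is also quoted in [7], it states that for finitely supported $f$,
$$
\operatorname{var}_{\mu_{h,V}}\big(\langle f,\varphi\rangle\big)=\int_0^\infty E_\rho\Big[f(X_0)\,e^{\int_0^tV(X_s)ds}f(X_t)\Big]dt.\tag{3.2}
$$
The second is Nash's bound for time-dependent elliptic conductances [11, Appendix B], applied conditionally on $(\varphi_t)$:
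$$
P_z[X_t=y]\le c(d,c_1)\,t^{-d/2}.\tag{3.3}
$$

By (3.3), the expected time that $X$ spends in a set of $n$ sites is at most $\int_0^\infty(1\wedge cnt^{-d/2})\,dt\le cn^{2/d}$. As the jump rates are bounded, $X$ is transient. It also follows that
$$
\sup_zE_z\Big[\int_0^\infty V_+(X_t)\,dt\Big]\le c\lambda_0\le\tfrac12 .
$$
By the Markov property, the $k$-th moment of this integral is at most $k!\,2^{-k}$ (Khas'minskii's argument [14]). Thus
$$
\sup_zE_z\Big[e^{\int_0^\infty V_+(X_t)dt}\Big]\le2.\tag{3.4}
$$

Now sample $\overline X_0$ from $\rho$ and run two conditionally independent copies of the process, one forward and one backward in time. This defines a $\sigma$-finite measure $\mathbf P$, with integral $\mathbf E$, on the space $\overline W$ of two-sided càdlàg paths such that $|X_t|\to\infty$ as $t\to\pm\infty$. By reversibility, $\mathbf P$ is invariant under the time shifts $\theta_t$.

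Let $\overline W^*$ be the space of paths modulo time shift. We identify functions on $\overline W^*$ with shift-invariant functions on $\overline W$. Let $T_*$ be the first time at which $|X_t|$ attains its minimum, so that $T_*\circ\theta_t=T_*-t$. Define the measure $\nu=\nu_{h,V}$ on $\overline W^*$ by
$$
\nu[F]=\mathbf E\big[F;\ 0<T_*\le1\big],\qquad F\ge0\text{ shift-invariant}.\tag{3.5}
$$
For finite $\Lambda\subset\mathbb Z^d$, let $T_\Lambda$ be the first time at which $X$ is in $\Lambda$, and set
$$
e_\Lambda(x,\varphi)=1_\Lambda(x)\sum_ya(x,y;\varphi)\,P_{(y,\varphi)}[T_\Lambda=\infty].
$$

**Proposition 3.1.** *If $F$ is a measurable function on $\overline W$ that is non-negative or $\mathbf P$-integrable, then*
$$
\nu\Big[\int_{\mathbb R}F\circ\theta_t\,dt\Big]=\mathbf E[F].\tag{3.6}
$$
*If $\Lambda$ is finite and $F\ge0$ is a measurable function of one-sided paths, then*
$$
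\nu\Big[F\big((\overline X_{T_\Lambda+t})_{t\ge0}\big);\ T_\Lambda<\infty\Big]=\int e_\Lambda(z)\,E_z[F]\,\rho(dz).\tag{3.7}
$$
*In particular $\nu[T_\Lambda<\infty]\le2dc_2|\Lambda|$, and $\nu$ is $\sigma$-finite.*

*Proof.* By (3.5), Fubini's theorem and stationarity, the left-hand side of (3.6) equals
$$
\int_{\mathbb R}\mathbf E\big[F;\ 0<T_*+t\le1\big]dt=\mathbf E[F].
$$

For (3.7), put $f(z)=E_z[F]$ and apply (3.6) to $1_{\{0<T_\Lambda\le1\}}F((\overline X_{T_\Lambda+t})_{t\ge0})$. By the strong Markov property, and then the compensation formula for the jumps of $X$, the left-hand side of (3.7) equals
$$
\mathbf E\big[f(\overline X_{T_\Lambda});\ 0<T_\Lambda\le1\big]=\int_0^1\mathbf E\Big[1_{\{T_\Lambda>t\}}\sum_{x\in\Lambda}a(X_t,x;\varphi_t)f(x,\varphi_t)\Big]dt.
$$
By stationarity, the last expectation can be evaluated at $t=0$. Given $\overline X_0=(y,\varphi)$, the event $\{T_\Lambda>0\}$ says that the backward copy avoids $\Lambda$, which has probability $P_{(y,\varphi)}[T_\Lambda=\infty]$. Summing over $y$ and using the symmetry of $a$, we obtain $\int e_\Lambda f\,d\rho$. ∎

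*Remark 3.2.* Formula (3.7) matches our construction with that of [7, Theorem 3.5]. There, the trajectories seen from their entrance into $\Lambda$ are prescribed by (3.7), with $e_\Lambda$ defined as minus the generator of $\overline X$ applied to $p(z)=P_z[T_\Lambda<\infty]$. The two definitions agree. Indeed, $p$ is harmonic off $\Lambda$, and for $x\in\Lambda$ we have $p(x,\cdot)\equiv1$, so that only the jump part of the generator contributes. Since (3.7) determines the law of the occupation times below, that law is the one considered in [7].

## 4 The isomorphism theorem

For $u>0$, let $\mathbb P_u^V$ be the law of a Poisson point process on $\overline W^*$ with intensity
$$
\nu_u^V=\int_0^{\sqrt{2u}}\int_0^\tau\nu_{\sigma V,V}\,d\sigma\,d\tau .
$$
Let $\mathcal L_x$ be the total time spent at $x$ by the spatial components of its trajectories.

**Theorem 4.1** (Isomorphism theorem, $d\ge3$). *The identity (1.2) holds for every $u>0$ and every finitely supported $V$ satisfying (3.1).*

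*Proof.* Let $I=\int_{\mathbb R}V(X_t)\,dt$, so that $\langle V,\mathcal L\rangle$ is the sum of $I$ over the trajectories of the cloud. By the fundamental theorem of calculus,
$$
e^I-1=\int_{\mathbb R}F\circ\theta_t\,dt,\qquad\text{where }F=V(X_0)\,e^{\int_0^\infty V(X_s)ds}.
$$
By (3.4), $\mathbf E|F|\le2\sum_x|V(x)|$ for every $h$. Hence (3.6) gives $\nu_{h,V}[e^I-1]=E_\rho[F]$.

In the same way, for $f=V$ the integral in (3.2), restricted to $[0,T]$, equals
$$
E_\rho\Big[V(X_0)\big(e^{\int_0^TV(X_s)ds}-1\big)\Big].
$$
Letting $T\to\infty$, with the domination provided by (3.4), we conclude that
$$
\nu_{h,V}\big[e^I-1\big]=\sum_xV(x)+\operatorname{var}_{\mu_{h,V}}\big(\langle V,\varphi\rangle\big).\tag{4.1}
$$

Now consider the smooth even function
$$
\Gamma(\sigma)=\log E_\mu\big[e^{\frac12\langle V,(\varphi+\sigma)^2\rangle}\big]=\frac{\sigma^2}2\sum_xV(x)+\log Z_{\sigma V,V}.
$$
For $h=\sigma V$, the right-hand side of (4.1) is $\Gamma''(\sigma)$. Since $\Gamma'(0)=0$, the exponential formula for Poisson processes yields
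$$
\log\mathbb E_u^V\big[e^{\langle V,\mathcal L\rangle}\big]=\nu_u^V\big[e^I-1\big]=\int_0^{\sqrt{2u}}\int_0^\tau\Gamma''(\sigma)\,d\sigma\,d\tau=\Gamma(\sqrt{2u})-\Gamma(0).
$$
This is (1.2). ∎

## 5 Renormalized squares and their scaling limit

From now on $d=3$, $\varphi_N(z)=N^{1/2}\varphi_{\lfloor Nz\rfloor}$, and $V,W\in C_0^\infty(\mathbb R^3)$.

Let $\Sigma$ be the non-degenerate covariance matrix in the invariance principle for $X$ when $h=V=0$, see [11]. Let $Z$ be a Brownian motion with covariance $\Sigma$. We write $G_\Sigma^V(z,z')$ for the kernel of the operator
$$
G_\Sigma^Vf(z)=\int_0^\infty E_z\Big[e^{\int_0^tV(Z_s)ds}f(Z_t)\Big]dt.
$$
The Green's function $G_\Sigma=G^0_\Sigma$ satisfies $G_\Sigma(z,z')\le c|z-z'|^{-1}$.

Let $\Psi$ be the centered Gaussian field with covariance $G_\Sigma$. Take $\chi\in C_0^\infty(\mathbb R^3)$ non-negative with integral $1$, and put $\chi^{\varepsilon,z}=\varepsilon^{-3}\chi((\cdot-z)/\varepsilon)$. The Wick square of $\Psi$ is defined by the $L^2$-limit
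$$
\langle{:}\Psi^2{:},V\rangle=\lim_{\varepsilon\downarrow0}\int V(z)\,{:}\langle\Psi,\chi^{\varepsilon,z}\rangle^2{:}\,dz.\tag{5.1}
$$

The theorem of Naddaf and Spencer [17, Theorem A] states that
$$
\langle\varphi_N,f\rangle\ \text{ converges in law to }\ \langle\Psi,f\rangle\qquad\text{for every }f\in C_0^\infty(\mathbb R^3);\tag{5.2}
$$
see also [11] and [2, Theorem 1.13]. It concerns linear statistics only, and is an external input in [7] as well, cf. [7, Remark 7.6(3)].

**Theorem 5.1** (Scaling limit, $d=3$). *As $N\to\infty$, the pair of random distributions $(\varphi_N,{:}\varphi_N^2{:})$ under $\mu$ converges in law to $(\Psi,{:}\Psi^2{:})$.*

*Moreover, there is $c_3>0$ with the following property. Suppose that, for some $L\ge1$ and $\lambda<c_3$,*
$$
\operatorname{supp}V\subset[-L,L]^3\quad\text{and}\quad\|V\|_\infty\le\lambda L^{-2}.\tag{5.3}
$$
*Then, for every $W\in C_0^\infty(\mathbb R^3)$,*
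$$
\lim_NE_\mu\Big[e^{\frac12\langle:\varphi_N^2:,V\rangle+\langle\varphi_N,W\rangle}\Big]=\exp\Big\{\tfrac12\Big(A_\Sigma^V(V,V)+\langle W,G_\Sigma^VW\rangle\Big)\Big\},\tag{5.4}
$$
*where*
$$
A_\Sigma^V(V,V)=\int_0^1\int_0^\tau\iint V(z)\,G_\Sigma^{\sigma V}(z,z')^2\,V(z')\,dz\,dz'\,d\sigma\,d\tau .
$$

*Remark 5.2.*

1. We prove convergence in law in $H^{-3}_{\rm loc}(\mathbb R^3)^2$. This implies convergence for the weak-$*$ topology on distributions used in [7].
2. We normalize $\varphi_N$ as in the introduction of [7]. This is the normalization that matches $G_\Sigma$: for $U(t)=t^2/2$, the field has covariance $g$ and $\Sigma=2\,\mathrm{Id}$. The additional factor $d^{-1/2}$ in [7, Section 5] amounts to replacing $\Sigma$ by $d\Sigma$. This does not affect the proof, in which $\Sigma$ enters only through (5.2).

## 6 Preparation

We abbreviate
$$
\xi_N=\tfrac12\langle{:}\varphi_N^2{:},V\rangle+\langle\varphi_N,W\rangle,\qquad\xi=\tfrac12\langle{:}\Psi^2{:},V\rangle+\langle\Psi,W\rangle .
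$$
Let $D=(-R,R)^3$ and $\mathcal H=L^2(D)$. Bounded functions act on $\mathcal H$ by multiplication.

**6.1. Tightness.** The restriction of $\varphi_N$ to $D$ has the form of $Y$ in Lemma 2.2, with $j_x(z)=N^{1/2}1_{\{\lfloor Nz\rfloor=x\}}$. The corresponding operator $K_N$ has kernel
$$
K_N(z,z')=c_1^{-1}N\,g(\lfloor Nz\rfloor,\lfloor Nz'\rfloor).
$$
By (2.2), this kernel is at most $c|z-z'|^{-1}$, and it converges off the diagonal to $K(z,z')=(4\pi c_1|z-z'|)^{-1}$. Since $d=3$, the function $|z-z'|^{-1}$ is square-integrable on $D\times D$. Dominated convergence and scaling give
$$
\|K_N-K\|_{\rm HS}\to0,\qquad\|K_N\|\le\|K_N\|_{\rm HS}\le cR^2.\tag{6.1}
$$
Put $Q_N(A)={:}\langle\varphi_N,A\varphi_N\rangle_{\mathcal H}{:}$. Then (2.7) and (6.1) prove the estimate (1.4).

**Lemma 6.1.** *The pairs $(\varphi_N,{:}\varphi_N^2{:})$ are tight in $H^{-3}_{\rm loc}(\mathbb R^3)^2$. If (5.3) holds with $\lambda$ small enough, then $\sup_NE_\mu[e^{2\xi_N}]<\infty$.*

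*Proof.* By (2.5), (2.7) and (6.1), every bounded $f$ supported in $D$ satisfies
$$
E_\mu\big[\langle\varphi_N,f\rangle^2+\langle{:}\varphi_N^2{:},f\rangle^2\big]\le c(R)\|f\|_\infty^2.
$$
For $\kappa\in C_0^\infty(D)$, apply this to $\kappa(z)\cos(k\cdot z)$ and $\kappa(z)\sin(k\cdot z)$, and integrate against $(1+|k|^2)^{-2}dk$. It follows that the $H^{-2}$-norms of $\kappa\varphi_N$ and $\kappa\,{:}\varphi_N^2{:}$ are bounded in $L^2(\mu)$. Since $R$ and $\kappa$ are arbitrary, tightness follows from Rellich's theorem.

For the second claim, Cauchy–Schwarz gives
$$
E_\mu\big[e^{2\xi_N}\big]^2\le E_\mu\big[e^{\langle:\varphi_N^2:,\,2V\rangle}\big]\,E_\mu\big[e^{\langle\varphi_N,4W\rangle}\big].
$$
For the first factor take $R=L$. Then $\|2V\|_\infty\|K_N\|_{\rm HS}\le c\lambda<\frac14$, and (2.6) gives a bound uniform in $N$. The second factor is bounded by (2.5) and (6.1), applied in a cube containing $\operatorname{supp}W$. ∎

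**6.2. The Wick square as a quadratic form.** From now on, the open cube $D$ contains the supports of $V$ and $W$. Let $C$ be the positive Hilbert–Schmidt operator on $\mathcal H$ with kernel $G_\Sigma$. We may realize the restriction of $\Psi$ to $D$ as $\langle\Psi,f\rangle=\eta(C^{1/2}f)$, where $\eta$ is white noise on $D$.

Let $I_2$ be the double Wiener–Itô integral with respect to $\eta$, see [13, Chapter 7]. It is a linear map on self-adjoint Hilbert–Schmidt operators, with
$$
I_2(f\otimes f)={:}\eta(f)^2{:},\qquad E\big[I_2(B)^2\big]=2\|B\|_{\rm HS}^2.
$$
In view of (2.3), we can define $Q(A)=I_2(C^{1/2}AC^{1/2})$ for every $A$. Note that $Q(f\otimes f)={:}\langle\Psi,f\rangle^2{:}$ for $f\in C_0^\infty(D)$.

**Lemma 6.2.** *If $A_m\to A$ strongly, then $Q(A_m)\to Q(A)$ in $L^2$. Moreover, $\langle{:}\Psi^2{:},V\rangle=Q(V)$.*

*Proof.* By (2.3), $E[Q(A)^2]\le2\|AC\|_{\rm HS}^2$. The first claim therefore follows from (2.4).

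For small $\varepsilon$, all $\chi^{\varepsilon,z}$ with $z\in\operatorname{supp}V$ are supported in $D$. Since $Q$ is a bounded linear map, the integral in (5.1) equals $Q(V^\varepsilon)$, where
$$
V^\varepsilon=\int V(z)\,\chi^{\varepsilon,z}\otimes\chi^{\varepsilon,z}\,dz=J_\varepsilon^*VJ_\varepsilon,\qquad J_\varepsilon f(z)=\langle\chi^{\varepsilon,z},f\rangle .
$$
The mollification operators $J_\varepsilon$ and $J_\varepsilon^*$ are contractions that converge strongly to the identity. Hence $V^\varepsilon\to V$ strongly, and the first claim applies. ∎

**6.3. The Gaussian generating functional.** We evaluate $E[e^\xi]$ by the usual diagonalization in the second Wiener chaos, cf. [13, Chapter 6].

**Lemma 6.3.** *If (5.3) holds with $\lambda$ small enough, then $E[e^\xi]$ equals the right-hand side of (5.4).*

*Proof.* Let $B=C^{1/2}VC^{1/2}$. By (2.3) and (5.3),
$$
\|B\|_{\rm HS}^2=\iint V(z)\,G_\Sigma(z,z')^2\,V(z')\,dz\,dz'\le c\lambda^2\le\tfrac1{16}.
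$$
Choose an orthonormal basis $(v_i)$ with $Bv_i=\beta_iv_i$, and put $b_i=\langle v_i,C^{1/2}W\rangle$. The variables $\eta_i=\eta(v_i)$ are independent standard Gaussians. By Lemma 6.2,
$$
\xi=\sum_i\Big(\tfrac12\beta_i(\eta_i^2-1)+b_i\eta_i\Big)\qquad\text{in }L^2.
$$
One-dimensional Gaussian integration gives
$$
2\log E[e^\xi]=\sum_i\big(-\beta_i-\log(1-\beta_i)\big)+\sum_i\frac{b_i^2}{1-\beta_i}.\tag{6.2}
$$
The passage from partial sums to the series is justified because the same formula, with $(2\beta_i,2b_i)$, bounds the exponentials of the partial sums in $L^2$.

For $\sigma\in[0,1]$, expand the exponential in the definition of $G_\Sigma^{\sigma V}$ and use the Markov property. This gives
$$
G_\Sigma^{\sigma V}=\sum_{k\ge0}\sigma^k(G_\Sigma V)^kG_\Sigma .
$$
The series converges absolutely on bounded functions of compact support, because $\sup_z\int G_\Sigma(z,z')|V(z')|\,dz'\le c\lambda<1$. Since $V$ is supported in $D$, the operator on $\mathcal H$ with kernel $G_\Sigma^{\sigma V}$ is therefore
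$$
C^{1/2}(1-\sigma B)^{-1}C^{1/2}=M_\sigma M_\sigma^*,\qquad M_\sigma=C^{1/2}(1-\sigma B)^{-1/2}.
$$
Taking $\sigma=1$ shows that the second sum in (6.2) is $\langle W,G_\Sigma^VW\rangle$. Furthermore $M_\sigma^*VM_\sigma=B(1-\sigma B)^{-1}$, so (2.3) gives
$$
\iint V(z)\,G_\Sigma^{\sigma V}(z,z')^2\,V(z')\,dz\,dz'=\sum_i\frac{\beta_i^2}{(1-\sigma\beta_i)^2}.
$$
Finally, $\int_0^1\int_0^\tau\beta^2(1-\sigma\beta)^{-2}\,d\sigma\,d\tau=-\beta-\log(1-\beta)$ for $|\beta|<1$. Hence the first sum in (6.2) is $A_\Sigma^V(V,V)$. ∎

## 7 Conclusion of the proof

*Proof of Theorem 5.1.* We show that for all $V,W\in C_0^\infty(\mathbb R^3)$, with no smallness assumption,
$$
\xi_N\ \text{ converges in law to }\ \xi.\tag{7.1}
$$

Choose an orthonormal basis $(f_i)$ of $\mathcal H$ consisting of functions in $C_0^\infty(D)$. Let $\Pi_m$ be the orthogonal projection onto the span of $f_1,\dots,f_m$. Then $V_m=\Pi_mV\Pi_m$ converges strongly to $V$. Set
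$$
\xi_{N,m}=\tfrac12Q_N(V_m)+\langle\varphi_N,W\rangle,\qquad\xi_{\infty,m}=\tfrac12Q(V_m)+\langle\Psi,W\rangle .
$$
We have
$$
Q_N(V_m)=\sum_{i,j\le m}\langle f_i,Vf_j\rangle\ {:}\langle\varphi_N,f_i\rangle\langle\varphi_N,f_j\rangle{:}\,,
$$
and $Q(V_m)$ is the same expression with $\Psi$ in place of $\varphi_N$.

By (5.2) and the Cramér–Wold device, the pairings of $\varphi_N$ with $f_1,\dots,f_m,W$ converge jointly in law to those of $\Psi$. Their covariances converge too, since (2.5) and (6.1) give uniform integrability. Thus, for each $m$, $\xi_{N,m}$ converges in law to $\xi_{\infty,m}$ as $N\to\infty$.

As $m\to\infty$, Lemma 6.2 shows that $\xi_{\infty,m}\to\xi$ in $L^2$. Moreover, by (1.4) and (2.4),
$$
\limsup_N\|\xi_N-\xi_{N,m}\|_{L^2(\mu)}\le2\|(V-V_m)K\|_{\rm HS}\longrightarrow0 .
$$
These three limits imply (7.1), see [3, Theorem 3.2].

By Lemma 6.1, the pairs $(\varphi_N,{:}\varphi_N^2{:})$ are tight. By (7.1), every subsequential limit has the characteristic functional of $(\Psi,{:}\Psi^2{:})$. This proves the first assertion.

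Choose $c_3$ so small that Lemmas 6.1 and 6.3 apply whenever $\lambda<c_3$. Under (5.3), the variables $e^{\xi_N}$ are then uniformly integrable, so (7.1) gives $E_\mu[e^{\xi_N}]\to E[e^\xi]$. By Lemma 6.3, this is (5.4). ∎
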